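# Complete classification of the critical exponents of continuous phase transitions with two order parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Landau theory, a single order parameter grows with one of the exponents $1/2,1/4,1/6,\dots$. For two order parameters, scaling rules have been proposed on the phase boundaries, but they do not cover multicritical points at which both modes soften. We determine all pairs of exponents that an analytic free energy can produce at a continuous transition out of a phase obeying the Curie–Weiss law, for every finite symmetry group. The answer is an arithmetic condition. We prove that it is necessary and realize every allowed pair by an explicit polynomial. Without symmetry, the leading exponent runs through $1/2,1/4,1/5,1/6,3/20,1/7,\dots$, and a sextic free energy already gives the pair $(1/5,3/10)$. We also show that one of the proposed scaling regimes never occurs at a continuous transition.

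***Introduction.*** Landau theory obtains the equilibrium state by minimizing an analytic free energy. With one order parameter, the critical exponent is fixed by the degree of the first stabilizing term. With two, the minimum can leave the origin along a curved valley, and the degrees of the individual terms no longer determine its growth.

Xu and Sun [1] recently sorted systems with two order parameters into categories A, $A_2$, B and C according to their coupling terms, and gave scaling rules on the phase boundaries (see also [2]). They located the multicritical points but gave no exponents there. Related work includes singularity-theory normal forms of Landau potentials [3], the geometry of the quartic model with two complex order parameters [4], and a recent one- and two-mode reduction scheme [5]. To our knowledge, the full set of possible exponents has not been determined.

The closest mathematical result concerns complex curves. The Łojasiewicz exponent of a finite holomorphic map of two variables is an integer or has the form $N+b/a$ with integers $0<b<a<N$ [6]. The same holds for ideals of finite codimension over any algebraically closed field [7]. These theorems constrain a single exponent and involve no symmetry.

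In this letter, we give a necessary and sufficient condition on the *pair* of exponents, on the boundaries and at the multicritical points, for every finite symmetry group. Its projection to one exponent, without symmetry, is a real counterpart of [6,7]. The joint condition and its dependence on the group are the main new results. We then compare with the rules of [1] and solve two examples. Proofs are in the Supplemental Material.

***Universal categories of critical exponents.*** Let $t$ parametrize an analytic path of the environmental parameters, with the transition at $t=0$. We assume that the parent phase is a stationary state depending analytically on $t$. Let $O=(x,y)$ be the deviation from this state, put $\rho=|O|$, and subtract the free energy of the parent. Then $F(O;t)$ is real analytic and
$$F(0;t)=0,\qquad \nabla F(0;t)=0 .$$
This includes the transitions out of the normal phase in [1]. It also includes their transition II→IV, once the regular drift of the existing order is subtracted.

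Write $F_0=F(\,\cdot\,;0)$, and let $\mathcal H(t)$ be the Hessian at the origin. We make two assumptions.

**(a) Curie–Weiss law.** $\mathcal H(0)$ is singular, and the smallest eigenvalue of $\mathcal H(t)$ is at least a positive constant times $|t|$ for small $t<0$.

**(b) Continuity.** $F_0>0$ on a small closed disc, except at the origin.

The soft modes span the kernel of $\mathcal H(0)$. There is one on an ordinary boundary, and there are two at the multicritical points considered here.

An *equilibrium branch* is a family of minimizers of $F$ on the disc, for small $t>0$, given by a convergent series in a fractional power of $t$. Such branches always exist. We label the coordinates so that
$$|x|\asymp t^{\beta_1},\qquad |y|\asymp t^{\beta_2},\qquad \beta_1\le\beta_2,$$
where $\asymp$ means that the ratio is bounded above and below. We set $\beta_2=\infty$ if $y\equiv0$, and write
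$$\beta_1=\frac1{2\ell-2},\qquad \beta_2=k\beta_1 .\tag{1}$$
Here $\ell$ is rational, and either $k=p/q\ge1$ in lowest terms or $k=\infty$.

Let $F$ be invariant under a finite group $G\subset O(2)$. Let $G_0$ be its subgroup of sign changes $(x,y)\to(\pm x,\pm y)$, and put $n=[G:G_0]$. If $n>1$, we assume $k>1$. This loses nothing, because the axes can be rotated so that the order emerges along $x$. For finite $k$, define:

- $\kappa=2$ if $(x,y)\to((-1)^qx,(-1)^py)$ belongs to $G$, and $\kappa=1$ otherwise.
- $m=|G_0|/\kappa$, which is 1 or 2.
- $r$ is the denominator of $q\ell$.
- $\hat r=r$ for odd $r$, and $\hat r=\kappa r$ for even $r$.
- $\theta=0$ for $r=1$, and $\theta=1$ for $r>1$.

**Theorem.** *Among $G$-invariant free energies satisfying (a) and (b), the following pairs, and no others, occur on an equilibrium branch.*

1. *With one soft mode: $n=1$, $\ell\ge2$ is an integer, and either $k=\infty$ or $k$ is an integer with $m=1$.*
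2. *With two soft modes: either $\ell\ge2$ is an integer and $k$ is arbitrary, or $\ell$ is not an integer, $k$ is finite, and*
$$\boxed{\ \ell>m\hat r\,\big[p+(n-1)q\big]+\frac{\theta\kappa}{q}\ }\tag{2}$$

*Every allowed pair is attained by global minima of a $G$-invariant polynomial in which $t$ multiplies only a quadratic term.*

The table evaluates the theorem for the five groups of sign changes. The second column gives the category of [1] when all allowed couplings are present.

| Symmetry | Category | Finite $k$ with one soft mode | Least noninteger $\ell$ | Its pairs $(\beta_1,\beta_2)$ |
|---|---|---|---|---|
| none | A | all integers | $7/2$ | $(\frac15,\frac15)$, $(\frac15,\frac3{10})$ |
| $O\to-O$ | A | odd integers | $16/3$ | $(\frac3{26},\frac3{26})$, $(\frac3{26},\frac5{26})$ |
| $y\to-y$ | B | none | $7/2$ | $(\frac15,\frac3{10})$ |
| $x\to-x$ | B | even integers | $13/3$ | $(\frac3{20},\frac15)$ |
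| both reflections | C | none | $13/2$ | $(\frac1{11},\frac3{22})$ |

***Critical behaviors.*** Without symmetry, Eq. (2) reads $\ell>rp+\theta/q$. Let $a>1$ be the denominator of $\ell$. For $k=1$ the condition is $\ell>a+1$. A larger $k$ gives no further values of $\ell$, because $rp\ge rq+r\ge a+1$. Thus $\ell$ is exactly an integer $\ge2$ or a number $N+b/a$ with $0<b<a<N$, and
$$\beta_1=\frac12,\ \frac14,\ \frac15,\ \frac16,\ \frac3{20},\ \frac17,\ \frac3{22},\ \frac18,\ \frac2{17},\ \dots\tag{3}$$
Values such as $1/3$, $3/14$ and $3/16$ are impossible. For each noninteger $\ell$, only finitely many $\beta_2$ are possible. In all cases the equilibrium free energy scales as $-t^{1+2\beta_1}$.

The list (3) also holds for any number of order parameters, provided at most two modes soften. Eliminating the stiff modes by the implicit function theorem preserves (a), (b) and the leading exponent.

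We next compare with the boundary rules of [1]. Let $x$ be the soft direction, and write
$$F_0=(ux^{v_2}+\cdots)+(bx^{v_1}+\cdots)\,y+\tfrac12\,[C+O(\rho)]\,y^2,$$
with $C>0$, $ub\neq0$ and $v_1\ge2$. The integers $v_1,v_2$ are the $v_{m1},v_{m2}$ of [1]. The standard elimination of the stiff mode [3,5] gives
$$\min_yF_0=ux^{v_2}[1+O(x)]-\frac{b^2}{2C}\,x^{2v_1}[1+O(x)].\tag{4}$$
There are three cases.

- If $v_2<2v_1$, the transition is continuous exactly when $v_2$ is even and $u>0$. Then $\beta_1=1/(v_2-2)$.
- If $v_2=2v_1$, the same exponent holds for $u>b^2/2C$. Continuity fails for $u<b^2/2C$, and higher terms decide at equality.
- If $v_2>2v_1$, Eq. (4) is negative near the origin, so the transition is never continuous.

The exponent $1/(2v_1-2)$ assigned to the last case in [1] therefore does not describe an equilibrium branch.

At a multicritical point, the exponent can still be read from the couplings if they are nondegenerate. Suppose that no edge polynomial of the Newton polygon of $F_0$ has a real zero with $xy\ne0$. Then
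$$2\ell=\max\{\operatorname{ord}F_0(x,0),\ \operatorname{ord}F_0(0,y)\},\tag{5}$$
where $\operatorname{ord}$ is the lowest exponent of a series. This is the classical Newton-diagram situation [8]. Noninteger values of $\ell$ therefore require tuned coefficients.

Assumption (a) is essential. Suppose instead that the path crosses the multicritical point between two ordered phases, so that $\mathcal H(0)=0$ and $\mathcal H'(0)$ is indefinite. Without symmetry, the possible values of $\beta_1$ are then exactly the rationals in $(0,1/2]$.

***A sextic free energy with exponent 1/5.*** Consider
$$F=(y^2-x^3)^2+x^4y^2-t(x^2+y^2).$$
This is the construction of Sec. III below with $\ell=7/2$ and $k=3/2$. The extra confining term used there is unnecessary, since $F_0$ vanishes only at the origin and grows at least as $\rho^4$ at infinity.

The minima therefore have $x\asymp t^{1/5}$ and $y^2\simeq x^3$, where $\simeq$ means that the ratio tends to 1. Stationarity in $y^2$ gives $y^2=x^3-(x^4-t)/2$, and then
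$$F=x^7-tx^2-tx^3-\tfrac14(x^4-t)^2 .$$
The last two terms are of higher order, so
$$x\simeq(2t/7)^{1/5},\qquad |y|\simeq(2t/7)^{3/10}.$$

No lower degree gives a noninteger $\ell$. If both modes are soft and $F_0$ has degree at most five, positivity leaves only a quartic and a quintic part. On a line where the quartic part vanished, $F_0$ would be odd, contradicting (b). Hence the quartic part is positive definite and $\ell=2$.

***Asymmetric dimer.*** A fractional ratio $k$ arises more easily. Couple a tricritical site to an ordinary critical site by a hopping that grows linearly along the path:
$$F=ux^6+vy^4-t(x^2+y^2+2Jxy),\qquad u,v>0,\quad 0<|J|<1 .$$
Equation (5) gives $\ell=3$, so $\rho\asymp t^{1/4}$. The condition $F<0$ gives $y=O(t^{3/8})=o(x)$. The stationarity equations are $3ux^5=t(x+Jy)$ and $2vy^3=t(y+Jx)$, so
$$|x|\simeq(t/3u)^{1/4},\qquad y^3\simeq Jtx/2v .$$
Thus $(\beta_1,\beta_2)=(1/4,5/12)$. The system belongs to Category A, whose two exponents coincide on the boundary in [1]. At this multicritical point their ratio is $5/3$.

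***Summary.*** We have determined all pairs of Landau exponents for two real order parameters at a continuous transition out of a Curie–Weiss phase, for every finite symmetry group. With one soft mode, $\ell$ and any finite $k$ are integers. With two, both can be fractional, subject exactly to Eq. (2). These are mean-field statements. We have not classified the global shapes of phase diagrams or points with three or more soft modes. For crossings between ordered phases, we have determined only the leading exponent.

---

# Supplemental Material

## I. Critical scaling and the phase boundaries

We use two standard facts about subanalytic sets [9]. First, a point in the closure of a subanalytic set is the endpoint of an analytic arc in that set. Applied to the set of minimizers $(O,t)$ with $t>0$, this gives the existence of equilibrium branches. Second, a bounded positive subanalytic function of $\rho>0$ is asymptotic to a constant times a rational power of $\rho$ as $\rho\to0$. The letters $c$ and $C$ now denote positive constants.

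### A. The leading exponent

**(i)** *Define the growth exponent $2\ell$ of $F_0$ by $\min_{|O|=\rho}F_0\asymp\rho^{2\ell}$. Then $\ell>1$, and all minimizers for small $t>0$ satisfy*
$$\rho\asymp t^{\beta_1},\qquad F_0\asymp\rho^{2\ell},\qquad -F\asymp t^{1+2\beta_1},\qquad \beta_1=\frac1{2\ell-2}.$$

*Proof:* The minimum over the circle is subanalytic in $\rho$, so $\ell$ exists and is rational. Along the kernel of $\mathcal H(0)$ we have $F_0=O(\rho^3)$, so $\ell>1$.

Write $F=F_0-tQ$, where
$$Q=-\tfrac12O^T\mathcal H'(0)O+O(\rho^3+|t|\rho^2).$$
By (a), $\mathcal H(0)\ge0$ and $-\mathcal H'(0)$ is positive definite on its kernel. Hence $Q\ge c\rho^2$ near the origin in a narrow cone $\mathcal K$ around the kernel. Outside $\mathcal K$ we have $F_0\ge c\rho^2$, and everywhere $|Q|\le C\rho^2$.

The minima of $F_0$ on small circles lie in $\mathcal K$. Take one on the circle $\rho=\varepsilon t^{\beta_1}$, with $\varepsilon$ small and fixed. This gives $\min F\le-ct^{1+2\beta_1}$.

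By (b), the minimizers tend to the origin. There $F\ge-Ct\rho^2$, so $\rho\ge ct^{\beta_1}$. Also $F<0$ gives $c\rho^{2\ell}\le F_0\le Ct\rho^2$, so $\rho\le Ct^{\beta_1}$. All three estimates follow. ∎

The same bounds explain why (b) expresses continuity. If $F_0$ is negative arbitrarily near the origin, the parent is not a minimum at $t=0$. If $F_0\ge0$ has a nearby zero $O^*\neq0$, then $\min F\le-ct|O^*|^2$. Since $F\ge-Ct\rho^2$, the minimizers then stay away from the origin.

### B. One soft mode

**(ii)** *Part 1 of the theorem holds.*

*Proof:* By (i), $F_0=o(\rho^2)$ on the branch, so the branch is tangent to the kernel. The kernel is a $G$-invariant line. If $k>1$, it is the $x$ axis, whose stabilizer is $G_0$. Thus $n=1$ for $k>1$, and $n=1$ holds for $k=1$ by our convention.

The kernel is not the $y$ axis, so $\mathcal H_{yy}(0)>0$. The equation $\partial_yF=0$ has a unique analytic solution $y=h(x,t)$, with $h(0,t)=0$. Write $F(x,h;t)=x^2V(x,t)$. Since
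$$F_0\asymp x^2V(x,0)+[y-h(x,0)]^2,$$
the growth exponent $2\ell$ is the order of $x^2V(x,0)$. This order is even by (b), so $\ell\ge2$ is an integer.

By (a), $V(0,t)=\det\mathcal H/2\mathcal H_{yy}$ has a simple zero at $t=0$. The remaining stationarity equation $2V+x\partial_xV=0$ therefore has a unique analytic solution $t=T(x)$. The nonzero stationary points form the analytic curve $y=h(x,T(x))$, so $k$ is an integer or $\infty$.

This curve is $G$-invariant. For finite $k$, its leading term forces $\eta=\epsilon^k$ for every sign change $(\epsilon,\eta)\in G$. This is the condition $m=1$.

Conversely, $F=(y-x^k)^2+x^{2\ell}-tx^2$ is $G$-invariant when $m=1$ and has the required exponents. For $k=\infty$, replace the first term by $y^2$. ∎

## II. Necessity of the inequality

The proof counts Puiseux roots according to their contact with a real arc. This technique is standard for Łojasiewicz exponents [10,11]. Here we apply it to the orbit of the equilibrium branch under both monodromy and symmetry.

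**(iii)** *If $\ell$ is not an integer, then $k$ is finite and Eq. (2) holds.*

*Proof:* **Step 1: truncation.** After a reflection, the branch is a graph $y=\gamma(x)$ over $x>0$, where $\gamma$ is a real Puiseux series of order $k\ge1$. By (i), $\operatorname{ord}F_0(x,\gamma)=2\ell$. No real Puiseux series of order at least 1 gives a larger value.

Since $F_0(0,y)\not\equiv0$, the Weierstrass preparation and Newton–Puiseux theorems give
$$F_0=(\text{unit})\prod_i\,[y-y_i(x)].$$
The roots $y_i$ are convergent complex Puiseux series of positive order. Complex conjugation of the coefficients permutes them. By (b), it fixes none.

Put $\omega=\max_i\operatorname{ord}(\gamma-y_i)$, which is finite. The *truncation* of a series will mean the sum of its terms with exponent below $\omega$. Let $\gamma_0$ be the truncation of $\gamma$. Replacing $\gamma$ by $\gamma_0$ decreases none of the orders $\operatorname{ord}(\gamma-y_i)$. By maximality,
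$$2\ell=\operatorname{ord}F_0(x,\gamma_0)=\sum_i\operatorname{ord}(\gamma_0-y_i).\tag{S1}$$
At least one root has truncation $\gamma_0$. Its conjugate does too, so there are at least two such roots.

**Step 2: denominators.** Let $d$ be the least common denominator of the exponents in $\gamma_0$, with $d=1$ if $\gamma_0=0$. With $x=s^d$, the series $\gamma_0$ becomes a real polynomial in $s$. The analytic function $F_0(s^d,\gamma_0)$ is positive for both signs of small $s\ne0$, so its order $2\ell d$ is even. Hence $d\ell$ is an integer.

As $\ell$ is not an integer, $d>1$. Therefore $\gamma_0\ne0$, $k<\omega$, and $d=qR$ for an integer $R$. Since $Rq\ell$ is an integer, $r$ divides $R$.

Let $e_0=pR<e_1<\cdots$ be the exponents of $\gamma_0$ in $s$. Together with $d$, they have no common factor. In particular, $e_1$ exists when $R>1$.

**Step 3: the orbit.** The group
$$\Gamma=\{(\zeta,\eta)\in\mathbb C^*\times\{\pm1\}:(\zeta^d,\eta)\in G_0\}$$
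has $d|G_0|$ elements and acts by $\psi(s)\mapsto\eta\,\psi(\zeta s)$. Each such substitution lifts to the finer fractional powers occurring in the roots. The lift permutes the roots, because $F_0$ is invariant, and it commutes with truncation. Thus every member of the orbit of $\gamma_0$ is the truncation of at least two roots.

An element fixes the leading term $s^{pR}$ exactly when $\xi=\zeta^R$ satisfies $\xi^p=\eta$ and $(\xi^q,\xi^p)\in G_0$. As $p$ and $q$ are coprime, this forces $\xi=\pm1$. The value $-1$ is allowed exactly when $\kappa=2$. So $\kappa R$ elements fix the leading term.

Let $S$ be the stabilizer of $\gamma_0$, and put $R_*=\kappa R/|S|$. The orbit has $qmR_*$ members, and $R_*$ of them share the leading term of $\gamma_0$.

An element of $S$ satisfies $\zeta^{2d}=1$ and $\zeta^{2e_i}=1$ for all $i$. Hence $\zeta=\pm1$, and $\zeta$ determines $\eta$. There are two cases.

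- If $|S|=1$, then $R_*=\kappa R$.
- If $|S|=2$, all the $e_i$ have the same parity. Then $R$ is odd, since otherwise $d$ and all the $e_i$ would be even. It follows that $\kappa=2$ and $R_*=R$. Also $e_1-e_0\ge2$ whenever $e_1$ exists.

An even $r$ makes $R$ even and so forces the first case. In both cases, therefore,
$$R_*\ge\hat r,\qquad\text{and}\qquad \frac{R_*(e_1-e_0)}{d}\ge\frac{\kappa}{q}\quad\text{if }R>1.\tag{S2}$$

**Step 4: counting.** Measure orders in $x$, and define
$$\Sigma=\sum_{\psi\in\Gamma\gamma_0}\min\{\omega,\operatorname{ord}(\gamma_0-\psi)\}.$$
The roots found in Step 3 contribute at least $2\Sigma$ to Eq. (S1).

Every term of $\Sigma$ is at least $k$, and the term $\psi=\gamma_0$ equals $\omega>k$. If $R>1$, then $R_*$ of the terms are at least $e_1/d$, and $\omega>e_1/d$. Since $r>1$ implies $R>1$, Eq. (S2) gives
$$\Sigma>mpR_*+\theta\kappa/q .\tag{S3}$$
For $n=1$, this proves Eq. (2).

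For $n>1$ we have $k>1$, so all the counted roots belong to the factor
$$P=\prod_{\operatorname{ord}y_i>1}(y-y_i).$$
This factor is invariant under monodromy and hence analytic. Its lowest-degree part is $y^\mu$, with $\mu\ge2qmR_*$.

Apply representatives of the $n$ cosets of $G_0$ to $P$. The resulting divisors of $F_0$ have distinct tangent lines. They are therefore pairwise coprime, and their product divides $F_0$. Each of the other $n-1$ divisors vanishes along $\gamma_0$ to order at least $\mu$. Hence
$$\ell\ge\Sigma+(n-1)qmR_* .$$
Together with Eqs. (S2) and (S3), this is Eq. (2). ∎

Step 1 also proves Eq. (5). If $\gamma_0\ne0$, some root has a real leading term $c_0x^k$ with $c_0\neq0$. An edge polynomial then vanishes at $(1,c_0)$. In the nondegenerate case, therefore, $\gamma_0=0$, and Eq. (S1) gives $2\ell=\operatorname{ord}F_0(x,0)$. The definition of $\ell$ gives $2\ell\ge\operatorname{ord}F_0(0,y)$.

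## III. Realization of all allowed exponents

### A. Integer $\ell$

**(iv)** *With two soft modes, every integer $\ell\ge2$ occurs with every $k$.*

*Proof:* Put $f=y^q-x^p$, or $f=y$ if $k=\infty$, and take
$$F=\rho^{2\ell}-t\rho^2+\rho^2\prod_{\tau\in G}f(\tau O)^2 .$$
This polynomial is invariant and has $\mathcal H(t)=-2t\,\mathbb 1$. Its global minima are the intersections of the circle $\rho^{2\ell-2}=t/\ell$ with the curve $f=0$ and its images under $G$. ∎

### B. Noninteger $\ell$ with $n=1$

**(v)** *For $n=1$, every pair with noninteger $\ell$ satisfying Eq. (2) occurs.*

*Proof:* **Step 1: construction.** Give $x$ weight $q$ and $y$ weight $p$. Every integer $w\ge pq$ is the weight of a monomial: choose the power $i$ of $y$ with $0\le i<q$ and $pi\equiv w\pmod q$. If $w\ge2pq$, the power $i+q$ is also available. Put
$$Z=y^{mq}-x^{mp},\qquad \Delta=mpq+\theta\kappa/\hat r .$$
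Equation (2) says that $q\ell>\hat r\Delta$.

If $m=2$, then $Z$ is invariant. If $m=1$, then $G$ is trivial, or its nontrivial element multiplies each monomial by $(-1)^{\text{weight}}$. In all cases $Z$ is invariant up to sign.

For $r=1$, set $M_0=0$. For $r>1$, choose a monomial $M_0$ of weight $\hat r\Delta=\hat rmpq+\kappa$ that transforms like $Z^{\hat r}$. This is possible in each case.

- If $m=1$, any monomial of this weight works. Either $G$ is trivial, or $\kappa=2$ and the two weights have the same parity.
- If $m=2$ and $\kappa=2$, take the square of a monomial of weight $\hat rpq+1$.
- If $m=2$ and $\kappa=1$, two monomials of the required weight have ratio $x^p/y^q$. The only sign changes fixing this ratio are the identity and $((-1)^q,(-1)^p)$, and the latter is not in $G$. Since $|G|=2$, one of the two monomials is invariant.

The denominator of $\Delta$ is $r$. So there is an integer $j$ with $0\le j<r$ such that $w=q\ell-j\Delta$ is an integer. Moreover $w>(\hat r-j)\Delta\ge pq$. Choose a monomial $M_1$ of weight $w$ and an integer $\Lambda>\ell$, and define
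$$A=Z^{\hat r}-M_0,\qquad M=M_1Z^j,\qquad \Phi=A^2+M^2+\rho^{2\Lambda}.\tag{S4}$$
The polynomial $\Phi$ is invariant, and it is positive away from the origin.

**Step 2: the valley.** We claim that, along any sequence tending to the origin,
$$A=O(\rho^\ell)\quad\Longrightarrow\quad |y|^q\simeq|x|^p\ \text{ and }\ |M|\asymp\rho^\ell .\tag{S5}$$
Put $\sigma=\max\{|x|^{1/q},|y|^{1/p}\}$. Since $p\ge q$, we have $\rho=O(\sigma^q)$. The hypothesis then gives $A=O(\sigma^{q\ell})=o(\sigma^{\hat r\Delta})$.

For $r=1$, this says that $Z=o(\sigma^{mpq})$. For $r>1$, the bound $|M_0|\le\sigma^{\hat r\Delta}$ gives $Z=O(\sigma^\Delta)$, which is again $o(\sigma^{mpq})$.

The larger of $|y|^{mq}$ and $|x|^{mp}$ equals $\sigma^{mpq}$, so both are asymptotic to it. Hence $\rho\asymp\sigma^q$, and the modulus of every monomial is asymptotic to $\sigma$ raised to its weight.

For $r>1$, it follows that $|Z|^{\hat r}\simeq|M_0|\simeq\sigma^{\hat r\Delta}$. For $r=1$, we have $j=0$. In both cases $|M|\simeq\sigma^{w+j\Delta}=\sigma^{q\ell}$, which proves the claim.

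**Step 3: the exponents.** By Eq. (S5), no sequence tending to the origin has $\Phi=o(\rho^{2\ell})$. Thus $\Phi\ge c\rho^{2\ell}$ near the origin.

The curve $A=0$ has real points arbitrarily near the origin. For $r=1$, take $y=x^k$. For $r>1$ and small $x>0$, the polynomial $A$ is negative at $y=x^k$ and positive at $y=2x^k$, so it vanishes in between. At these points Eq. (S5) gives $\Phi\asymp\rho^{2\ell}$. The growth exponent of $\Phi$ is therefore exactly $2\ell$.

Now take $F=\Phi-t\rho^2$. It satisfies (a) and (b), and its global minima tend to the origin because $\Phi\ge\rho^{2\Lambda}$. By (i), they have $\rho\asymp t^{1/(2\ell-2)}$ and $A=O(\rho^\ell)$. By Eq. (S5), they satisfy $|y|\simeq|x|^k$. Both modes are soft by (ii), since $\ell$ is not an integer. ∎

### C. Noninteger $\ell$ with $n>1$

**(vi)** *Statement (v) also holds for $n>1$ and $k>1$.*

*Proof:* Put $\mu=qm\hat r$ and $\ell'=\ell-(n-1)\mu$. The pair $(\ell',k)$ has the same $r$ and satisfies Eq. (2) for the group $G_0$. Construct $\Phi$ from Eq. (S4) for this pair and this group.

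All monomials in $M_0$ and $M$ have weight greater than $p\mu$, and hence degree greater than $\mu$. Since $p>q$ and $\Lambda>\ell'>\mu$, the lowest-degree part of $\Phi$ is $y^{2\mu}$. Thus $\Phi\asymp\rho^{2\mu}$ outside any fixed cone around the $x$ axis. Define
$$F_0(O)=\prod_{\tau G_0\in G/G_0}\Phi(\tau^{-1}O),\qquad F=F_0-t\rho^2 .$$
These polynomials are $G$-invariant.

In a narrow cone around the $x$ axis, $F_0\asymp\rho^{2(n-1)\mu}\Phi$. Outside the $n$ images of this cone, $F_0\asymp\rho^{2n\mu}$, and $n\mu<\ell$. The growth exponent of $F_0$ is therefore $2\ell$.

As in (v), the global minima tend to the origin and both modes are soft. By (i), each minimum lies, up to symmetry, in the first cone and has $\Phi\asymp\rho^{2\ell'}$. Equation (S5) then gives $|y|\simeq|x|^k$. ∎

Statements (i)–(vi) prove the theorem.

## IV. Crossing between two ordered phases

**(vii)** *Keep (b), but replace (a) by the assumption that $\mathcal H(0)=0$ and $\mathcal H'(0)$ is indefinite. With no symmetry imposed, the possible values of $\beta_1$ are exactly the rationals in $(0,1/2]$.*

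*Proof:* Positivity removes the cubic terms, so $F_0=O(\rho^4)$. Take a trial point with $\rho=\varepsilon t^{1/2}$ in a direction where $\mathcal H'(0)$ is negative. It gives $\min F\le-ct^2$. Since $F\ge-Ct\rho^2$, the minimizers have $\rho\ge ct^{1/2}$. They tend to the origin by (b), so $0<\beta_1\le1/2$. The exponent is rational because the branch is a Puiseux series.

Conversely, take integers $a\ge b\ge3$ and
$$F=(xy-t)^2-t^2+x^{2a}+y^{2b}.$$
The trial point $x=t^{b/(a+b)}$, $y=t^{a/(a+b)}$ gives $\min F+t^2\le2t^{\nu}$, where $\nu=2ab/(a+b)>2$. Every minimizer therefore satisfies
$$xy\simeq t,\qquad x=O(t^{b/(a+b)}),\qquad y=O(t^{a/(a+b)}).$$
The first relation forces the other two to be sharp. Thus $\beta_1=b/(a+b)$, which takes every rational value in $(0,1/2]$. ∎
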